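\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\m}{\operatorname{m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A Boyd--Lawton formula for dynamical Mahler measures, and some related results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the dynamical Boyd--Lawton formula that was predicted by Carter, Lal\'in, Manes, Miller and Mocz. It holds for every monic polynomial map of degree at least two, in any number of variables, and with an error term that is optimal up to logarithmic factors. We deduce a dynamical version of Smyth's theorem on closed sets of Mahler measures, and the dynamical Lehmer conjecture for the polynomials obtained by substituting iterates into a fixed polynomial.
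\end{abstract}

\section{Introduction}

The subject of this paper is the behavior of the integrals
\begin{equation*}
\int\log\left|P\left(f^{k_1}(x),\dots,f^{k_n}(x)\right)\right|\dd\mu(x)
\end{equation*}
as the integers $k_1,\dots,k_n$ move apart. Here $f\in\CC[z]$ is monic of degree $d\ge2$, $f^k$ is its $k$th iterate, $\mu$ is the equilibrium measure of its Julia set, and $P$ is a nonzero polynomial.

Following Carter, Lal\'in, Manes, Miller and Mocz \cite{CLMMM}, we define the dynamical Mahler measure of $P$ by
\begin{equation*}
\m_f(P)=\int\dots\int\log|P(x_1,\dots,x_n)|\dd\mu(x_1)\cdots\mathrm{d}\mu(x_n).
\end{equation*}
When $f(z)=z^d$ this is the usual Mahler measure $\m(P)$. Boyd \cite{Bo} and Lawton \cite{La} proved that $\m(P)$ is always a limit of one-variable measures. For instance,
\begin{equation*}
\lim_{N\to\infty}\m\left(P(x,x^N)\right)=\m\left(P(x,y)\right).
\end{equation*}
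The speed of convergence has been studied by Condon \cite{Co}, and by Brunault, Guilloux, Mehrabdollahei and Pengo \cite{BGMP}.

Half of the dynamical analogue is known in two variables. For $f\in\ZZ[z]$ it is shown in \cite[Proposition 1.3]{CLMMM} that
\begin{equation}\label{weak}
\limsup_{k\to\infty}\m_f\left(P(x,f^k(x))\right)\le\m_f\left(P(x,y)\right),
\end{equation}
and the authors state that equality is expected; see also the survey \cite{CLMM}. Equidistribution alone does not give the other half, because $\log|P|$ is unbounded below. The logarithmic equidistribution theorem of Chambert-Loir and Thuillier \cite{CT} allows such singularities only along divisors of minimal height.

We will prove the expected equality in any number of variables. Write $H(P)$ for the logarithm of the ratio between the largest and the smallest absolute value of a nonzero coefficient of $P$. For $\kk=(k_1,\dots,k_n)$, put
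\begin{equation*}
P_\kk(x)=P\left(f^{k_1}(x),\dots,f^{k_n}(x)\right).
\end{equation*}

\begin{theorem}\label{main}
Let $P\in\CC[x_1,\dots,x_n]$ be nonzero, of degree at most $D\ge1$ in each variable. Suppose that $d^q\ge4D$, that $k_1\ge0$, and that $k_{i+1}-k_i\ge q$ for $1\le i<n$. Then $P_\kk\ne0$, and
\begin{equation}\label{main bound}
-C\,\frac{\left(q+H(P)\right)^{2n-1}}{d^{q}}\le\m_f(P_\kk)-\m_f(P)\le\frac{C}{d^{q}},
\end{equation}
where $C$ depends only on $f$, $n$ and $D$.
\end{theorem}

In particular, Eq.~\eqref{weak} can be replaced by
\begin{equation*}
\m_f\left(P(x,f^k(x))\right)=\m_f\left(P(x,y)\right)+O\left(k^3d^{-k}\right).
\end{equation*}
For a three-variable example, if $f(z)=z^2-1$, then
\begin{equation*}
\m_f\left(1+x+f^k(x)+f^{2k}(x)\right)=\m_f(1+x+y+z)+O\left(k^52^{-k}\right).
\end{equation*}
Proposition \ref{example} shows that the factor $d^{-q}$ in the lower bound cannot be improved in general.

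Theorem \ref{main} has several consequences for the range of $\m_f$. We will show that the measures of all the polynomials obtained from $P$ by substituting iterates form a compact set. The classical counterpart is due to Smyth \cite{Sm}. If $f$ and $P$ have integer coefficients, we will also find a constant $\delta=\delta(f,P)>0$ such that
\begin{equation*}
\m_f(P_\kk)=0\qquad\text{or}\qquad\m_f(P_\kk)\ge\delta
\end{equation*}
for every $\kk$ with $P_\kk\ne0$. This is a case of the dynamical Lehmer conjecture \cite[Conjecture 3.25]{Si}, in the spirit of the theorem of Dobrowolski, Lawton and Schinzel \cite{DLS} on polynomials with few terms.

\section{Preliminaries: An outline of the proof, and the upper bound}

Throughout, $C$ and $c$ denote positive constants that depend only on $f$, $n$ and $D$, and the same holds for implied constants. Zeros and preimages are counted with multiplicity. We write $B(z,r)$ for an open disc, $\lambda$ for area measure, and $\|P\|$ for the largest absolute value of a coefficient of $P$.

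We need some standard facts from \cite{Br} and \cite[Chapter VIII]{CG}. Let $K$ be the filled Julia set, and let $\Omega=\CC\setminus K$. The support of $\mu$ is $J=\partial K$, and
\begin{equation}\label{balanced}
\int\varphi\dd\mu=\int\frac1{d^k}\sum_{f^k(x)=y}\varphi(x)\dd\mu(y).
\end{equation}
The Green function $G(z)=\int\log|z-\xi|\dd\mu(\xi)$ is continuous, vanishes on $K$, and is positive and harmonic on $\Omega$. For some $\alpha\in(0,1]$ it satisfies
\begin{equation}\label{green}
G(f(z))=d\,G(z),\qquad G(z)=\log^+|z|+O(1),\qquad G(z)\le C\dist(z,K)^\alpha.
\end{equation}
If $z\in K$, then
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}G(z+te^{i\theta})\dd\theta=\int_0^t\mu(B(z,s))\frac{\mathrm{d}s}{s}.
\end{equation}
It follows that $\mu(B(z,t))\le Ct^\alpha$ for every disc. Finally, a one-variable polynomial $p$ with leading coefficient $p_0$ obeys Jensen's formula
\begin{equation}\label{jensen}
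\m_f(p)=\log|p_0|+\sum_{p(x)=0}G(x).
\end{equation}

\begin{definition}
Put $P_n=P$. For $j=n,\dots,1$, let $D_j$ be the degree of $P_j$ in $x_j$, and let $P_{j-1}\in\CC[x_1,\dots,x_{j-1}]$ be the coefficient of $x_j^{D_j}$ in $P_j$.
\end{definition}

Applying Eq.~\eqref{jensen} to the last variable of $P_j$, and integrating over the others, gives
\begin{equation}\label{telescope}
\m_f(P_j)-\m_f(P_{j-1})=\int\sum_{P_j(z,y)=0}G(y)\dd\mu^{j-1}(z).
\end{equation}
The hypotheses of Theorem \ref{main} imply that
\begin{equation}\label{degrees}
D\sum_{i<j}d^{k_i}\le2Dd^{k_j-q}\le\tfrac12d^{k_j}.
\end{equation}
Hence $P_\kk$ is nonzero, its leading coefficient is the constant $P_0$, and
\begin{equation}\label{jensen k}
\m_f(P_\kk)=\log|P_0|+\sum_{P_\kk(x)=0}G(x).
\end{equation}

We can now describe the method. Lawton bounds the measure of the set where a polynomial is small in terms of its number of monomials. This is of no help here, since $P_\kk$ usually has very many monomials. We use instead the positivity of the terms in Eq.~\eqref{jensen k}. A lower bound only requires us to exhibit enough zeros in $\Omega$, and any region where the zeros are hard to locate can be discarded.

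The $j$th difference in Eq.~\eqref{telescope} will be supplied by the zeros at which $G(f^{k_j}(x))$ has moderate size. There the later iterates are enormous, so $P$ may be replaced by $P_j$. The earlier iterates vary slowly on most inverse branches of $f^{k_j}$, so Rouch\'e's theorem produces the zeros. We count the remaining branches by their area and their ramification, an idea familiar from the work of Lyubich \cite{Ly} and of Briend and Duval \cite{BD}.

The rest of this section contains two simple lemmas, and the easy half of Theorem \ref{main}.

\begin{lemma}\label{small values}
There is a $\beta=\beta(f,n,D)>0$ with the following property. If $Q\ne0$ is a polynomial in $j\le n$ variables, of degree at most $D$ in each, then
\begin{equation*}
\mu^j\{|Q|<t\|Q\|\}\le Ct^\beta\qquad(t>0).
\end{equation*}
\end{lemma}
\begin{proof}
We may assume that $t$ is small. In one variable, $\|Q\|\le2^D|Q_0|\prod\max(1,|s|)$, where $Q_0$ is the leading coefficient and $s$ runs over the roots. Thus $|Q(x)|<t\|Q\|$ forces $|x-s|\le Ct^{1/D}\max(1,|s|)$ for some $s$. If $x\in K$, then this root is bounded, so the set has measure at most $Ct^{\alpha/D}$.

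In general, expand $Q$ in powers of $x_j$, and choose a coefficient $Q'$ with $\|Q'\|=\|Q\|$. Induction handles the set where $|Q'|<\sqrt t\,\|Q\|$, and the one-variable case handles its complement.
\end{proof}

\begin{lemma}\label{preimages}
For a nonzero $p\in\CC[x]$ and $k\ge0$, put
\begin{equation*}
E(u)=\sum_{f^k(x)=u}\log|p(x)|-d^k\m_f(p).
\end{equation*}
Then $E(u)\le C\deg p$ for $u\in K$. The mean of $E$ over a disc $B(y,r)$ has absolute value at most $C\left(1+\log^+|y|+|\log r|\right)\deg p$.
\end{lemma}
\begin{proof}
Since $\prod_{f^k(x)=u}|x-s|=|f^k(s)-u|$, Eq.~\eqref{jensen} shows that
\begin{equation*}
E(u)=\sum_{p(s)=0}\left(\log|f^k(s)-u|-G(f^k(s))\right).
\end{equation*}
The mean of $\log|v-u|$ over $u\in B(y,r)$ is $\log\max(|v-y|,r)+O(1)$. Both claims now follow from $G(v)=\log^+|v|+O(1)$.
\end{proof}

\begin{proposition}\label{upper}
The upper bound in Eq.~\eqref{main bound} holds.
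\end{proposition}
\begin{proof}
When $n=1$, Eq.~\eqref{balanced} gives $\m_f(P_\kk)=\m_f(P)$. For $n\ge2$, put $A(x,y)=P(f^{k_1}(x),\dots,f^{k_{n-1}}(x),y)$. By Eq.~\eqref{balanced}, Eq.~\eqref{degrees} and Lemma \ref{preimages},
\begin{equation*}
\m_f(P_\kk)=\int\frac1{d^{k_n}}\sum_{f^{k_n}(x)=y}\log|A(x,y)|\dd\mu(y)
\le\int\m_f(A(\cdot,y))\dd\mu(y)+Cd^{-q}.
\end{equation*}
By induction, $\m_f(A(\cdot,y))\le\m_f(P(\cdot,y))+Cd^{-q}$ for all but finitely many $y$. Integrating over $y$ finishes the proof.
\end{proof}

\section{A decomposition of $\Omega$ into discs, and a lemma on functions of small area}

This section collects the geometric tools for the lower bound. None of them involves $P$.

Fix a Whitney covering of $\Omega$ (compare \cite[Chapter VI]{St}). This is a locally finite covering by discs $\Delta=B(b,r)$ with $r=\dist(b,K)/20$, such that the discs $\frac1{10}\Delta$ are disjoint. Here $t\Delta=B(b,tr)$. It carries a smooth partition of unity $\{\theta_\Delta\}$, where $\theta_\Delta\ge0$ is supported in $\Delta$ and has derivatives of order $i$ of size $O(r^{-i})$. Harnack's inequality gives
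\begin{equation}\label{harnack}
G(b)/3\le G\le3G(b)\quad\text{on }10\Delta.
\end{equation}
Therefore the functions $\chi_\Delta=G\theta_\Delta$ satisfy
\begin{equation}\label{chi}
\sum_\Delta\chi_\Delta=G,\qquad|\nabla^i\chi_\Delta|\le CG(b)r^{-i}\quad(i=0,1,2).
\end{equation}

\begin{lemma}\label{whitney sum}
If $R\ge1$, then the sum of $G(b)$ over all the discs with $|\log r|\le R$ is at most $CR^2$.
\end{lemma}
\begin{proof}
It suffices to show that the discs with $2^{s-1}<r\le2^{s}$ contribute $O(1+|s|)$. If $s>0$, there are $O(1)$ such discs, and each has $G(b)=O(s)$.

Suppose that $s\le0$. Choose $z\in K$ with $|z-b|=20r$. Since $G$ is nonnegative and subharmonic, $G(b)$ is at most three times its mean over the circle of radius $40r$ about $z$. Splitting the right-hand integral in Eq.~\eqref{mean} at $r^{2/\alpha}$, we find that
\begin{equation*}
G(b)\le C(1+|s|)\mu(60\Delta)+Cr^2.
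\end{equation*}
For fixed $s$ the discs $60\Delta$ have bounded overlap, and they lie in a bounded set that does not depend on $s$. Summing over them proves the claim.
\end{proof}

\begin{lemma}\label{components}
Let $U$ be a component of $f^{-k}(10\Delta)$. Then $U$ is simply connected, and $f^k:U\to10\Delta$ has degree at most $\nu_0=d^{4(d-1)}$. Each component $V\subset U$ of $f^{-k}(5\Delta)$ has diameter at most $C$ in the hyperbolic metric of $U$.
\end{lemma}
\begin{proof}
The sets $f^i(U)$, $0\le i\le k$, are simply connected by the maximum principle. The map $f:f^i(U)\to f^{i+1}(U)$ is proper, and it has degree one unless $f^i(U)$ contains a critical point. If $f^i(U)$ meets $f^{i'}(U)$, then Eq.~\eqref{harnack} gives $d^{|i-i'|}\le9$. Each of the at most $d-1$ critical points therefore lies in at most four of these sets, which bounds the degree.

After identifying $U$ with the unit disc, $(f^k-b)/(10r)$ becomes a Blaschke product with at most $\nu_0$ factors. At each point of $V$, one of the factors has modulus at most $2^{-1/\nu_0}$. So the connected set $V$ is covered by at most $\nu_0$ hyperbolic discs of bounded radius.
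\end{proof}

\begin{lemma}\label{small area}
There is a constant $\sigma_0>0$ with the following property. Let $V\subset U$ be as in Lemma \ref{components}, and let $y$ be holomorphic on $U$. Suppose that $y$ takes a value $\gamma\in4\Delta$ on $V$, and that
\begin{equation*}
\frac1{r^2}\int_{y^{-1}(5\Delta)}|y'|^2\dd\lambda\le\sigma\le\sigma_0.
\end{equation*}
Then $|y-\gamma|\le Cr\sqrt\sigma\le r/10$ on $V$.
\end{lemma}
\begin{proof}
By conformal invariance and scaling, we may assume that $U=\Delta=B(0,1)$ and $y(0)=\gamma$. Lemma \ref{components} gives $V\subset B(0,\rho)$ for a constant $\rho<1$. Put $\rho'=(1+\rho)/2$.

When $\sigma\le1$, the function $y$ omits two points of $5\Delta$ at distance at least one from each other. By Montel's theorem these functions form a normal family. If a sequence of them has $\sigma\to0$, then the derivative of any limit vanishes near the origin, so the limit is constant. Hence $y$ maps $B(0,\rho')$ into $5\Delta$, provided that $\sigma_0$ is small. It follows that $\int_{B(0,\rho')}|y'|^2\dd\lambda\le\sigma$, and therefore $|y'|\le C\sqrt\sigma$ on $B(0,\rho)$. Integrating, and decreasing $\sigma_0$ if necessary, proves the lemma.
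\end{proof}

\section{Counting the zeros of $P_\kk$ that lie over a single disc}\label{counting}

The goal of this section is Proposition \ref{local}, which is the main step in the lower bound. We argue by induction on $n$. The difference in Eq.~\eqref{main bound} vanishes for constants and for $n=1$. So let $n\ge2$, and assume that Theorem \ref{main} holds in fewer than $n$ variables.

Scale $P$ so that $\|P\|=1$, and write $H=H(P)$. Every nonzero coefficient then has absolute value in $[e^{-H},1]$. Since the $k_i$ are integers, we may take $q$ to be a positive integer. Put
\begin{equation}\label{parameters}
T=3\left(1+\frac{\log d}{\beta}\right)(q+H),\qquad\tau=MTd^{-q}.
\end{equation}
The constant $M\ge10$ will be chosen in Lemma \ref{perturb}, and no constant $C$ in this section depends on it. Lemma \ref{small values} and the choice of $T$ show that
\begin{equation}\label{tail}
\mu^{j-1}\left\{|P_{j-1}|<e^{-T/3-t}\right\}\le Cd^{-q}e^{-\beta t}\qquad(t\in\mathbb{R},\ 1\le j\le n).
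\end{equation}
Let $\mathcal W$ be the set of discs $\Delta$ in our covering with $\tau\le G(b)\le T$. Since $\tau\ge d^{-q}$, Eq.~\eqref{green} gives
\begin{equation}\label{size}
|\log r|+\log^+|b|\le CT\qquad(\Delta\in\mathcal W).
\end{equation}

\begin{proposition}\label{local}
Let $1\le j\le n$ and $\Delta\in\mathcal W$. Then
\begin{equation}\label{local bound}
\frac1{d^{k_j}}\sum_{P_\kk(x)=0}\chi_\Delta\left(f^{k_j}(x)\right)
\ge\int\sum_{P_j(z,y)=0}\chi_\Delta(y)\dd\mu^{j-1}(z)-CG(b)T^{2n-3}d^{-q}.
\end{equation}
\end{proposition}

The proof requires four lemmas. Fix $j$ and $\Delta$, and let $I$ denote the integral in Eq.~\eqref{local bound}. We may assume that $D_j\ge1$, since otherwise $I=0$. Write
\begin{gather*}
\chi=\chi_\Delta,\qquad w=f^{k_j},\qquad N=d^{k_j},\qquad\ell=2DNd^{-q},\\
A(x,y)=P_j\left(f^{k_1}(x),\dots,f^{k_{j-1}}(x),y\right).
\end{gather*}
Let $a(x)$ be the coefficient of $y^{D_j}$ in $A$. By Eq.~\eqref{degrees}, $\deg_xA\le\ell<N$. For $|\eta|\le r$ we may therefore define
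\begin{equation*}
F(\eta)=\sum_{A(x,\,w(x)-\eta)=0}\chi\left(w(x)-\eta\right).
\end{equation*}
Angle brackets will denote the mean over the disc $|\eta|\le r$. Our plan is to evaluate $\langle F\rangle$, to compare it with $F(0)$, and then to pass from $A(x,w(x))$ to $P_\kk(x)$.

\begin{lemma}\label{average}
We have $\langle F\rangle=NI+O\left(NG(b)T^{2n-3}d^{-q}\right)$.
\end{lemma}
\begin{proof}
Put $\ddc\chi=\frac1{2\pi}\nabla^2\chi\dd\lambda$. By Eq.~\eqref{chi}, this measure is supported in $\Delta$ and has density $O(G(b)r^{-2})$. The zeros of the polynomial $y\mapsto\prod_{w(x)=y+\eta}A(x,y)$ are exactly the numbers $w(x)-\eta$ that occur in $F(\eta)$. Hence
\begin{equation*}
F(\eta)=\int\sum_{w(x)=y+\eta}\log|A(x,y)|\ \ddc\chi(y).
\end{equation*}
Averaging over $\eta$, and using Lemma \ref{preimages} and Eq.~\eqref{size}, we obtain
\begin{equation*}
\langle F\rangle=N\int\m_f(A(\cdot,y))\ \ddc\chi(y)+O\left(G(b)T\ell\right).
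\end{equation*}
By the induction hypothesis, for almost every $y$,
\begin{equation*}
\left|\m_f(A(\cdot,y))-\m_f(P_j(\cdot,y))\right|\le C\left(q+H(P_j(\cdot,y))\right)^{2n-3}d^{-q}.
\end{equation*}
Each coefficient of $P_j(\cdot,y)$ is a polynomial in $y$ of degree at most $D$, whose nonzero coefficients have absolute values in $[e^{-H},1]$. If $s$ runs over the roots of those polynomials that are not identically zero, then
\begin{equation*}
H(P_j(\cdot,y))\le CT+\sum_s\log^+\frac1{|y-s|}\qquad(y\in\Delta).
\end{equation*}
The mean over $\Delta$ of the $(2n-3)$rd power of the right-hand side is $O(T^{2n-3})$, by Eq.~\eqref{size}. Finally, Fubini's theorem gives $\int\m_f(P_j(\cdot,y))\,\ddc\chi(y)=I$.
\end{proof}

Call a component $V$ of $w^{-1}(5\Delta)$ a \emph{cell}, and let $U$ denote the component of $w^{-1}(10\Delta)$ that contains it. There are at most $N$ cells, and each $U$ contains at most $\nu_0$ of them. We have $F=\sum_VF_V$, where $F_V$ collects the terms with $x\in V$. Define
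\begin{equation*}
\sigma(U)=\frac1{r^2}\int_{5\Delta}\#\{x\in U:A(x,y)=0\}\dd\lambda(y),
\qquad\text{so that}\qquad\sum_U\sigma(U)\le25\pi\ell.
\end{equation*}
We say that $V$ is \emph{bad} if $\sigma(U)>\sigma_0$, or if $U$ contains a zero of $a$, or if $U$ contains a zero of the discriminant in $y$ of the squarefree part of $A$. There are at most $C\ell$ bad cells. The other cells are \emph{good}. Since $U$ is simply connected, for a good cell we have
\begin{equation}\label{factor}
A(x,y)=a(x)\prod_{i=1}^{D_j}\left(y-y_i(x)\right),
\end{equation}
with each $y_i$ holomorphic on $U$. Lemma \ref{small area} leaves two possibilities for each $i$. Either $y_i(V)$ misses $4\Delta$, or there is a point $\gamma_i\in4\Delta$ such that
\begin{equation}\label{near}
|y_i-\gamma_i|\le Cr\sqrt{\sigma(U)}\le r/10\quad\text{on }V.
\end{equation}

\begin{lemma}\label{cells}
Every cell satisfies $\langle F_V\rangle\le CG(b)(1+\sigma(U))$. Every good cell satisfies
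\begin{equation*}
\left|F_V(0)-\langle F_V\rangle\right|\le CG(b)\sigma(U).
\end{equation*}
\end{lemma}
\begin{proof}
Write $A=v(x)A_1(x,y)$, where $A_1$ has no nonconstant factor in $x$ alone. The polynomial $v$ has at most $\sigma(U)$ zeros in $U$. The remaining terms of $F_V(\eta)$ come from the solutions of $w(x)-y=\eta$ on the curve $A_1=0$, with $x\in V$ and $y\in\Delta$. By the area formula, the integral of their number with respect to $\eta$ is at most the integral of $|w'-y'|^2$ over this part of the curve. Here $y'=\mathrm{d}y/\mathrm{d}x$, and the integral is taken with respect to $\mathrm{d}\lambda(x)$ on each sheet. Since $|w'-y'|^2\le2|w'|^2+2|y'|^2$, it is at most
\begin{equation*}
50\pi D\nu_0r^2+2r^2\sigma(U).
\end{equation*}
Dividing by $\pi r^2$ and using $\chi\le CG(b)$ proves the first claim.

Now let $V$ be good, and let $\nu$ be the degree of $w:V\to5\Delta$. A factor in Eq.~\eqref{factor} can contribute to $F_V$ only if Eq.~\eqref{near} holds with $\gamma_i\in2\Delta$. In that case $|w-\gamma_i-\eta|>2r$ on $\partial V$, so Rouch\'e's theorem shows that $w-y_i-\eta$ has exactly $\nu$ zeros in $V$. Let $S(\eta)$ be the sum of $y_i-\gamma_i$ over these zeros. By Taylor's formula, Eq.~\eqref{chi} and Eq.~\eqref{near}, their contribution to $F_V(\eta)$ is
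\begin{equation*}
\nu\chi(\gamma_i)+2\operatorname{Re}\left(\partial\chi(\gamma_i)S(\eta)\right)+O\left(G(b)\sigma(U)\right).
\end{equation*}
The function $S$ is holomorphic by the residue theorem. Thus $\langle S\rangle=S(0)$, and the second claim follows.
\end{proof}

We must also discard the cells on which $|a|<e^{-T}$ everywhere. Call these cells \emph{small}.

\begin{lemma}\label{small cells}
There are at most $CNT^{2n-3}d^{-q}$ small cells.
\end{lemma}
\begin{proof}
Consider the function
\begin{equation*}
\varphi(u)=\frac1{2\pi}\int_0^{2\pi}\left(\log\left|u-e^{1-T+i\theta}\right|-\log\left|u-e^{-T+i\theta}\right|\right)\mathrm{d}\theta.
\end{equation*}
It takes values in $[0,1]$, equals $1$ for $|u|\le e^{-T}$, and vanishes for $|u|\ge e^{1-T}$. Every cell contains a solution of $w(x)=b+\eta$, so the number of small cells is at most $\big\langle\sum_{w(x)=b+\eta}\varphi(a(x))\big\rangle$.

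Suppose that $e^{-T}\le|\zeta|\le e^{1-T}$. Since $T\ge H+3$, the polynomial $P_{j-1}-\zeta$ is nonzero, and $H(P_{j-1}-\zeta)\le T+1$. Lemma \ref{preimages} and the induction hypothesis yield
\begin{equation*}
\Big\langle\sum_{w(x)=b+\eta}\log|a(x)-\zeta|\Big\rangle=N\m_f(P_{j-1}-\zeta)+O\left(NT^{2n-3}d^{-q}\right).
\end{equation*}
Hence the number of small cells is at most
\begin{equation*}
N\int\varphi(P_{j-1})\dd\mu^{j-1}+CNT^{2n-3}d^{-q}.
\end{equation*}
The last integral is $O(d^{-q})$ by Eq.~\eqref{tail}.
\end{proof}

\begin{lemma}\label{perturb}
The constant $M=M(f,n,D)$ can be chosen so that every good cell $V$ which is not small satisfies
\begin{equation*}
\sum_{x\in V,\ P_\kk(x)=0}\chi(w(x))\ge F_V(0)-CG(b)d^{-q}.
\end{equation*}
\end{lemma}
\begin{proof}
First we compare $P_\kk$ with $A$. Let $x\in V$, and write $x_i=f^{k_i}(x)$. For $i>j$ we have $G(x_i)\ge d^q\tau/3=MT/3$, so $|x_i|\ge1$ when $M$ is large. Put
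\begin{equation*}
\psi(x)=P_\kk(x)\prod_{i>j}x_i^{-D_i}.
\end{equation*}
The monomials of $P$ in which $x_i$ has exponent $D_i$ for all $i>j$ contribute $A(x,w(x))$ to $\psi(x)$. In any other monomial, let $i>j$ be the largest index whose exponent differs from $D_i$. That exponent is smaller than $D_i$, so by Eq.~\eqref{degrees} the monomial contributes at most
\begin{equation*}
|x_i|^{-1}\prod_{l<i}\max(1,|x_l|)^D\le Ce^{-G(x_i)/2}.
\end{equation*}
Therefore
\begin{equation}\label{difference}
|\psi(x)-A(x,w(x))|\le Ce^{-MT/6}\quad\text{on }V.
\end{equation}

Next we bound $|A(x,w(x))|$ from below. The polynomial $a$ has no zeros in $U$, it satisfies $|a|\le e^{CT}$ there, and $|a|\ge e^{-T}$ somewhere in $V$. Harnack's inequality and Lemma \ref{components} give $|a|\ge e^{-CT}$ on $V$.

If $y_i(V)$ misses $4\Delta$, then $|w-y_i|\ge r$ wherever $w\in3\Delta$. Otherwise Eq.~\eqref{near} holds, and $w-y_i$ has exactly $\nu$ zeros in $V$, where $\nu$ is again the degree of $w$ on $V$. Let $u_{i1},\dots,u_{i\nu}$ be their images under $w$. These are the zeros of the holomorphic function
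\begin{equation*}
\Pi(u)=\prod_{x\in V,\ w(x)=u}\left(u-y_i(x)\right),\qquad u\in5\Delta.
\end{equation*}
Near the boundary of $5\Delta$ we have $|\Pi|\ge(r/2)^\nu$. The minimum principle then gives $|\Pi(u)|\ge c\prod_l|u-u_{il}|$ throughout $5\Delta$. Each factor of $\Pi$ has modulus at most $10r$, so
\begin{equation*}
|w(x)-y_i(x)|\ge cr\prod_{l=1}^{\nu}\frac{|w(x)-u_{il}|}{r}\quad\text{on }V.
\end{equation*}
Let $W$ be the union of the discs of radius $rd^{-q}/(2D\nu_0)$ about all the points $u_{il}$. Combining these estimates with Eq.~\eqref{size}, we find that
\begin{equation}\label{minimum}
|A(x,w(x))|\ge e^{-CT}\quad\text{if }x\in V\text{ and }w(x)\in3\Delta\setminus W.
\end{equation}

Now choose $M$ so large that the bound in Eq.~\eqref{difference} is smaller than the bound in Eq.~\eqref{minimum} for all $T\ge1$. Let $W'$ be a component of $W$ that meets $\Delta$. Its diameter is at most $rd^{-q}$, so its closure lies in $3\Delta$, and $\chi$ varies by at most $CG(b)d^{-q}$ on it. By Rouch\'e's theorem, $\psi(x)$ and $A(x,w(x))$ have the same number of zeros in $V\cap w^{-1}(W')$. These sets contain all the zeros that contribute to $F_V(0)$, and together they contain at most $D\nu_0$ zeros. Since $\psi$ and $P_\kk$ have the same zeros in $V$, the lemma follows.
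\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
By Lemmas \ref{cells} and \ref{small cells}, the cells that are bad or small contribute at most $CNG(b)T^{2n-3}d^{-q}$ to $\langle F\rangle$. We discard the zeros of $P_\kk$ in these cells, which is allowed because $\chi\ge0$. For every other cell, Lemmas \ref{cells} and \ref{perturb} give
\begin{equation*}
\sum_{x\in V,\ P_\kk(x)=0}\chi(w(x))\ge\langle F_V\rangle-CG(b)\left(\sigma(U)+d^{-q}\right).
\end{equation*}
These error terms add up to at most $CNG(b)d^{-q}$. Applying Lemma \ref{average} and dividing by $N$ gives Eq.~\eqref{local bound}.
\end{proof}

\section{The proof of the limit formula, and the size of the error term}

In this section we assemble the local estimates, and then give an example with an error of order $d^{-q}$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{upper}, only the lower bound remains. We continue the induction of Section \ref{counting}, with $M$ now fixed. Put $X=\sum_{\Delta\in\mathcal W}\chi_\Delta$. By Eq.~\eqref{harnack}, we have $0\le X\le G$, with $X=G$ where $3\tau\le G\le T/3$, and $X=0$ unless $\tau/3\le G\le3T$. Since $d^q\tau/3>3T$, at most one of the numbers $X(f^{k_j}(x))$ is nonzero for any given $x$. Thus
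\begin{equation}\label{disjoint}
G(x)\ge\sum_{j=1}^nd^{-k_j}X\left(f^{k_j}(x)\right).
\end{equation}
Lemma \ref{whitney sum} and Eq.~\eqref{size} show that $\sum_{\Delta\in\mathcal W}G(b)\le CT^2$. Substituting Eq.~\eqref{disjoint} into Eq.~\eqref{jensen k}, and applying Proposition \ref{local}, we obtain
\begin{equation}\label{almost}
\m_f(P_\kk)\ge\log|P_0|+\sum_{j=1}^n\int\sum_{P_j(z,y)=0}X(y)\dd\mu^{j-1}(z)-CT^{2n-1}d^{-q}.
\end{equation}

It remains to replace $X$ by $G$. The roots with $G(y)\le T/3$ change each integral by at most $3D\tau$. For $z\in K^{j-1}$, Cauchy's bound shows that every root of $P_j(z,y)$ satisfies
\begin{equation*}
G(y)\le C-\log|P_{j-1}(z)|.
\end{equation*}
By Eq.~\eqref{tail}, the roots with $G(y)>T/3$ therefore change each integral by at most $CTd^{-q}$. After this replacement, Eq.~\eqref{telescope} shows that the main terms in Eq.~\eqref{almost} add up to $\m_f(P)$. Since $T\le C(q+H)$, the induction is complete.
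\end{proof}

\begin{proposition}\label{example}
Let $f(z)=z^d$, let $q\ge1$ be an integer, and put $\rho=1-d^{-q}$. If $P(x,y)=(1-\rho x)y-(x-\rho)$, then $H(P)\le\log2$ and
\begin{equation*}
\m_f\left(P(x,f^q(x))\right)-\m_f(P)=\log\left(1-d^{-q}\right).
\end{equation*}
\end{proposition}
\begin{proof}
Since $|1-\rho x|=|x-\rho|$ on the unit circle, $\m_f(P)=0$. Put $N=d^q$, and define a continuous function $h$ with $h(0)=0$ by
\begin{equation*}
e^{ih(\theta)}=e^{iN\theta}\,\frac{1-\rho e^{i\theta}}{e^{i\theta}-\rho}.
\end{equation*}
Then $h(2\pi)=2\pi(N-1)$, and $h'(0)=h'(2\pi)=N-(2N-1)<0$. So $h$ takes each of the values $0,2\pi,\dots,2\pi(N-1)$ on the open interval $(0,2\pi)$. Together with $\theta=0$, this gives $N+1$ zeros of $P(x,x^N)$ on the unit circle. That polynomial has degree $N+1$ and leading coefficient $-\rho$, so its measure is $\log\rho$.
\end{proof}

\section{Closed sets of measures, and a case of the dynamical Lehmer conjecture}

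We now turn to the consequences of Theorem \ref{main}. When $f\in\ZZ[z]$, the measure of a primitive polynomial $p\in\ZZ[x]$ is the sum of the canonical heights of its roots \cite{PST}. The dynamical Lehmer conjecture predicts that the positive values of $\m_f$ on $\ZZ[x]$ are bounded away from zero. Our first consequence is that this conjecture is no harder in several variables than in one.

\begin{corollary}
Let $f\in\ZZ[z]$. The infimum of the positive values of $\m_f$ on $\ZZ[x_1,\dots,x_n]$ is the same for every $n\ge1$.
\end{corollary}
\begin{proof}
If $\m_f(P)>0$, then Theorem \ref{main} expresses it as a limit of positive numbers $\m_f(P_\kk)$ with $P_\kk\in\ZZ[x]$.
\end{proof}

To study the values near zero, we need a case in which the limit formula is exact.

\begin{proposition}\label{exact}
Under the hypotheses of Theorem \ref{main}, suppose that $\m_f(P)=\log|P_0|$. Then all the zeros of $P_\kk$ lie in $K$, and $\m_f(P_\kk)=\m_f(P)$.
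\end{proposition}
\begin{proof}
We use induction on $n$, the case of a constant being trivial. Define $A$, $a$, $N$ and $\ell$ as in Section \ref{counting}, with $j=n$. The differences in Eq.~\eqref{telescope} are nonnegative and add up to zero, so they all vanish. By induction, all the zeros of $a$ lie in $K$. Moreover, the roots of $P(z,y)$ lie in $K$ for almost every $z\in J^{n-1}$, and hence by continuity for every $z\in J^{n-1}$ with $P_{n-1}(z)\ne0$. Thus the function
\begin{equation*}
u(x)=\int\log|A(x,y)|\dd\mu(y)=\log|a(x)|+\sum_{A(x,y)=0}G(y)
\end{equation*}
agrees with $\log|a|$ on $J$, apart from finitely many points.

Let $x\in\Omega$, and let $\omega_x$ be the harmonic measure of $\Omega\cup\{\infty\}$ at $x$. This domain is regular, so \cite[Section II.4]{ST} gives
\begin{equation*}
\int\log|\xi-s|\dd\omega_x(\xi)=\log|x-s|-G(x)+g(x,s),
\end{equation*}
where $g\ge0$ is the Green function with pole $s$, extended by zero for $s\in K$. Every nonzero polynomial $p$ therefore satisfies
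\begin{equation*}
\log|p(x)|\le\int\log|p|\dd\omega_x+G(x)\deg p,
\end{equation*}
with equality if its zeros lie in $K$. Apply the inequality to $A(\cdot,y)$ and integrate over $y$, and apply the equality to $a$. Subtracting gives
\begin{equation*}
\sum_{A(x,y)=0}G(y)=u(x)-\log|a(x)|\le\ell G(x)<NG(x)=G\left(f^{k_n}(x)\right).
\end{equation*}
Hence $f^{k_n}(x)$ is not a root of $A(x,\cdot)$, which means that $P_\kk(x)\ne0$. The last claim follows from Eq.~\eqref{jensen k}.
\end{proof}

\begin{definition}
For a nonzero $P\in\CC[x_1,\dots,x_n]$, let $\mathcal M_f(P)$ be the set of measures $\m_f(Q)$ of all nonzero polynomials of the form
\begin{equation}\label{substitution}
Q(y_1,\dots,y_s)=P\left(f^{l_1}(y_{i_1}),\dots,f^{l_n}(y_{i_n})\right),
\end{equation}
where $s\ge1$, $l_1,\dots,l_n\ge0$, and $i_1,\dots,i_n\in\{1,\dots,s\}$. Let $\mathcal M_f^1(P)$ be the subset that arises from $s=1$.
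\end{definition}

\begin{theorem}
The set $\mathcal M_f(P)$ is compact, and it is the closure of $\mathcal M_f^1(P)$. If $f$ and $P$ have integer coefficients, then the nonzero elements of $\mathcal M_f(P)$ have a positive lower bound.
\end{theorem}
\begin{proof}
Applying Theorem \ref{main} to $Q$ shows that $\mathcal M_f(P)$ lies in the closure of $\mathcal M_f^1(P)$.

Conversely, take any sequence of nonzero polynomials $P(f^{l_1}(x),\dots,f^{l_n}(x))$. After passing to a subsequence, each difference $l_i-l_j$ is either constant or tends to $\pm\infty$. Group together the indices whose differences are constant, and introduce one variable for each group. Our sequence then takes the form $Q_\kk$, where $Q$ is a fixed nonzero polynomial as in Eq.~\eqref{substitution}, and the gaps in $\kk$ tend to infinity. By Theorem \ref{main}, the measures converge to $\m_f(Q)\in\mathcal M_f(P)$. This proves the first assertion.

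Suppose that $f$ and $P$ have integer coefficients. Then so does $Q$, and Eq.~\eqref{telescope} gives $\m_f(Q)\ge\log|Q_0|\ge0$. If $\m_f(Q)=0$, then Proposition \ref{exact} shows that $\m_f(Q_\kk)=0$ once the gaps are large. So no sequence of positive elements of $\mathcal M_f^1(P)$ tends to zero, and the same is true of its closure.
\end{proof}

\section{Conclusion}

Two questions remain open. Proposition \ref{example} fixes the exponential order of the error in Theorem \ref{main}, but we do not know whether the factor $(q+H(P))^{2n-1}$ is needed. We have also not treated rational maps. Our proof depends on the nonnegative Green function in Eq.~\eqref{jensen k}, which exists because a polynomial has a totally invariant point at infinity. A general rational map would require a substitute for this positivity.

\begin{thebibliography}{99}

\bibitem{Bo} D.W. Boyd, Speculations concerning the range of Mahler's measure, Canad. Math. Bull. \textbf{24} (1981), 453--469.

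\bibitem{BD} J.-Y. Briend, J. Duval, Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\mathrm{P}^k(\mathbf{C})$, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{93} (2001), 145--159.

\bibitem{Br} H. Brolin, Invariant sets under iteration of rational functions, Ark. Mat. \textbf{6} (1965), 103--144.

\bibitem{BGMP} F. Brunault, A. Guilloux, M. Mehrabdollahei, R. Pengo, Limits of Mahler measures in multiple variables, Ann. Inst. Fourier \textbf{74} (2024).

\bibitem{CG} L. Carleson, T.W. Gamelin, Complex Dynamics, Springer-Verlag, New York, 1993.

\bibitem{CLMM} A. Carter, M. Lal\'in, M. Manes, A.B. Miller, Dynamical Mahler measure: a survey and some recent results, arXiv:2204.04101.

\bibitem{CLMMM} A. Carter, M. Lal\'in, M. Manes, A.B. Miller, L. Mocz, Two-variable polynomials with dynamical Mahler measure zero, Res. Number Theory \textbf{8} (2022); arXiv:2110.06496.

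\bibitem{CT} A. Chambert-Loir, A. Thuillier, Mesures de Mahler et \'equidistribution logarithmique, Ann. Inst. Fourier \textbf{59} (2009), 977--1014.

\bibitem{Co} J.D. Condon, Asymptotic expansion of the difference of two Mahler measures, J. Number Theory \textbf{132} (2012), 1962--1983.

\bibitem{DLS} E. Dobrowolski, W. Lawton, A. Schinzel, On a problem of Lehmer, Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 135--144.

\bibitem{La} W.M. Lawton, A problem of Boyd concerning geometric means of polynomials, J. Number Theory \textbf{16} (1983), 356--362.

\bibitem{Ly} M. Lyubich, Entropy properties of rational endomorphisms of the Riemann sphere, Ergodic Theory Dynam. Systems \textbf{3} (1983), 351--385.

\bibitem{PST} J. Pi\~neiro, L. Szpiro, T.J. Tucker, Mahler measure for dynamical systems on $\mathbb{P}^1$ and intersection theory on a singular arithmetic surface, Geometric Methods in Algebra and Number Theory, Progr. Math. 235, Birkh\"auser, Boston, 2005, 219--250.

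\bibitem{ST} E.B. Saff, V. Totik, Logarithmic Potentials with External Fields, Springer-Verlag, Berlin, 1997.

\bibitem{Si} J.H. Silverman, The Arithmetic of Dynamical Systems, Springer, New York, 2007.

\bibitem{Sm} C.J. Smyth, Closed sets of Mahler measures, Proc. Amer. Math. Soc. \textbf{146} (2018), 2359--2372.

\bibitem{St} E.M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

\end{thebibliography}
\end{document}
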